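\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Ba}{\mathbf{Bad}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bo}{\mathbf{0}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Affine forms, successive minima, and Schmidt games]{Badly approximable affine forms, successive minima, and Schmidt games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Einsiedler and Tseng proved that, for every vector $\bb$, the $m\times n$ matrices $A$ for which the system $A\bq-\bb$ is badly approximable form a winning set on the support of any absolutely friendly measure. Their proof takes as input the case $\bb=\bo$, a theorem of Schmidt and Fishman. We give a short proof of the whole statement, including $\bb=\bo$, whose only outside ingredient is Minkowski's second theorem. The strategy is greedy: White protects the span of the $m$ shortest independent vectors of a lattice, and the shortest vector of one of its cosets.
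\end{abstract}

\maketitle

\section{Introduction}

Fix positive integers $m,n$ and put $k=m+n$. We write $M_{m,n}(\RR)$ for the space of real $m\times n$ matrices, $\|\cdot\|$ for the sup norm of a vector or matrix, and $\|\cdot\|_\ZZ$ for the distance to the nearest integer vector. A pair $\langle A,\bb\rangle\in M_{m,n}(\RR)\times\RR^m$ is a \textit{badly approximable system of affine forms} if
\[
 \inf_{\bq\in\ZZ^n\setminus\{\bo\}}\|\bq\|^{n/m}\,\|A\bq-\bb\|_\ZZ>0 .
\]
Let $\Ba(m,n)$ be the set of these pairs, and let $\Ba^{\bb}(m,n)$ be its slice $\{A\mid\langle A,\bb\rangle\in\Ba(m,n)\}$.

Schmidt \cite{Sch69} showed in 1969 that $\Ba^{\bo}(m,n)$ is winning, and Fishman \cite{F} carried the proof over to supports of absolutely friendly measures. Kleinbock \cite{Kl} conjectured that $\Ba^{\bb}(m,n)$ is winning for all $\bb$. Einsiedler and Tseng \cite[Theorem 1.1]{ET} proved this, on the same fractals, by inserting extra moves into the strategy of Schmidt and Fishman. The greater part of a complete proof therefore lies in the homogeneous case, which they quote.\footnote{The paper \cite{ET} also treats the slices in which $A$ is fixed. That is a separate problem, with other solutions in \cite{Mo,BFK}, and we do not consider it.}

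Broderick, Fishman and Simmons \cite{BFS} later adapted Schmidt's argument to the hyperplane absolute game. A second route to the homogeneous case goes through quantitative nondivergence and the Cantor potential game. It is due to Beresnevich, Nesharim and Yang \cite{BNY} for vectors and to Wu \cite{Wu} for matrices; see Datta and Shao \cite{DS} for inhomogeneous approximation of vectors. That route also handles weights, which ours does not, but it rests on much heavier tools.

\subsection{Statement of results}

We give an elementary and self-contained proof of the theorem of Einsiedler and Tseng in the following form.

\begin{theo}\label{thmMain}
Let $K\subset M_{m,n}(\RR)$ be the support of an absolutely decaying measure. There is $\alpha>0$ such that $K\cap\Ba^{\bb}(m,n)$ is $\alpha$-winning on $K$ for every $\bb\in\RR^m$.
\end{theo}

Absolutely friendly measures are absolutely decaying by definition, so this contains \cite[Theorem 1.1]{ET}. As there, $\alpha$ does not depend on $\bb$, so one may intersect over countably many $\bb$. That absolute decay alone suffices also follows from \cite[Corollary 1.4]{BFS}, whose proof is omitted in that paper.

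The closest earlier proof is Schmidt's, in the versions \cite{Sch69,F,BFS}. From it we take the idea of keeping the determinant attached to a subspace of short vectors away from zero. From \cite{ET} we take the idea of protecting the shortest vector of an affine lattice. Schmidt's strategy alternates between the system and its transpose. It maintains a family of Diophantine inequalities for each, and uses either family to bound the dimension of the span of the solutions that threaten the other.

The simplification comes from one observation: a single subspace, spanned by vectors realizing the first $m$ successive minima, controls both the first and the last minimum (Lemma~\ref{lemRound}). The transposed system, the alternation and the dimension bounds then disappear. No exterior powers or nondivergence estimates replace them, and White's move is computed from the current ball alone. The vector $\bb$ costs one more inequality, and $\bb=\bo$ is not a separate case.

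Section~\ref{secBackground} sets up the game and proves two standard lemmas. Section~\ref{secProof} proves Theorem~\ref{thmMain}. Section~\ref{secConclusion}, which is not needed for the theorem, shows that the same strategy works when $A$ and $\bb$ both vary.

\section{Background}\label{secBackground}

\subsection{Schmidt games and winning sets}

Let $K\subset\RR^N$ be closed and let $0<\alpha,\beta<1$. In the $(\alpha,\beta)$-game of \cite{Sch66}, Black and White take turns choosing nested closed balls of $K$, each with a specified center in $K$ and a specified radius. Black begins. Each move of White multiplies the radius by $\alpha$, and each later move of Black multiplies it by $\beta$. The \textit{outcome} is the point common to all the balls. A set is \textit{$\alpha$-winning on $K$} if, for every $\beta$, White can force the outcome into it, and \textit{winning on $K$} if this holds for some $\alpha$. We write $B(x,r)$ for closed balls in the sup norm; playing with another norm changes only the constants below.

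\subsection{Unimodular lattices}

Write $\bv\in\RR^k$ as $(\bv^+,\bv^-)\in\RR^m\times\RR^n$. As in \cite{ET}, we call $\bv^+$ the \textit{particle component} and $\bv^-$ the \textit{time component}. For $A\in M_{m,n}(\RR)$ and $\rho>0$, define linear maps of determinant one by
\[
 u_A\bv=(\bv^++A\bv^-,\ \bv^-),\qquad g_\rho\bv=(\rho^{-n/k}\bv^+,\ \rho^{m/k}\bv^-).
\]
To the ball $B(A,\rho)$ we attach the map $g_\rho u_A$. Passing to a smaller ball is described by the identity
\begin{equation}\label{eqStep}
 g_{\tau\rho}\,u_{A+\rho D}=(g_\tau u_D)(g_\rho u_A).
\end{equation}
If $\|D\|\le1$, then $u_D$ and its inverse have operator norm at most $k$.

Given a unimodular lattice $\Lambda\subset\RR^k$, choose $\bv_1,\dots,\bv_k$ in turn, taking for $\bv_i$ a shortest vector of $\Lambda$ outside the span of $\bv_1,\dots,\bv_{i-1}$. The numbers $\lambda_i=\|\bv_i\|$ are the \textit{successive minima} $\lambda_1\le\dots\le\lambda_k$ of $\Lambda$. Minkowski's second theorem \cite[Chapter VIII]{Ca} says, for the sup norm, that
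\begin{equation}\label{eqMink}
 1/k!\le\lambda_1\lambda_2\cdots\lambda_k\le1 .
\end{equation}

We need the easy half of Dani's correspondence \cite{Da,Kl}.

\begin{lemm}\label{lemDani}
Let $\rho_\ell=\tau^\ell\rho_0$ with $0<\tau<1$, and let $\varepsilon>0$. Suppose that, for all $\ell\ge0$, every nonzero vector of $g_{\rho_\ell}u_A(\ZZ^k-(\bb,\bo))$ has norm at least $\varepsilon$. Then $\langle A,\bb\rangle\in\Ba(m,n)$.
\end{lemm}

\begin{proof}
We may assume $\varepsilon\le\rho_0^{m/k}$. Given $\bq\in\ZZ^n\setminus\{\bo\}$, take the first $\ell$ with $\rho_\ell^{m/k}\|\bq\|<\varepsilon$. Then $\ell\ge1$, so $\rho_\ell^{m/k}\|\bq\|\ge\tau\varepsilon$. For every $\bp\in\ZZ^m$, the vector $g_{\rho_\ell}u_A(\bp-\bb,\bq)$ is nonzero and its time component is shorter than $\varepsilon$. So its particle component has norm at least $\varepsilon$, which gives
\[
 \|A\bq-\bb+\bp\|\ge\varepsilon\rho_\ell^{n/k}\ge\varepsilon(\tau\varepsilon)^{n/m}\|\bq\|^{-n/m}.\qedhere
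\]
\end{proof}

\subsection{Fractals and polynomials}

A locally finite Borel measure $\mu$ on $\RR^N$ with support $K$ is \textit{absolutely decaying} \cite{KLW} if there are $C,\eta,r_0>0$ such that
\[
 \mu\bigl(B(x,r)\cap\mathcal L^{(\varepsilon)}\bigr)\le C(\varepsilon/r)^\eta\,\mu\bigl(B(x,r)\bigr)
\]
for all $x\in K$, $0<r<r_0$, $\varepsilon>0$ and all affine hyperplanes $\mathcal L$. Here $\mathcal L^{(\varepsilon)}$ is the $\varepsilon$-neighborhood of $\mathcal L$.

Fix $0<\gamma<1$ with $C\gamma^\eta<1$. Then $B(x,r)\setminus\mathcal L^{(\gamma r)}$ has positive measure, so it meets $K$. Apply this to the zero set of an affine function $f$ with $\partial_if\neq0$. Every point $x'$ is within $|f(x')|/|\partial_if|$ of that set, so for $x\in K$ and $0<r<r_0$
\begin{equation}\label{eqDiffuse}
 \text{there is }x'\in K\cap B(x,r)\text{ with }|f(x')|\ge\gamma r|\partial_if| .
\end{equation}
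This is the hyperplane diffuseness of \cite{BFKRW}, and it is all that we use about $K$.

The next lemma passes from affine functions to polynomials. The principle is known: it underlies Schmidt's induction on minors, and there are versions for measures in \cite{KLW} and for games in \cite{FKMS}.

\begin{lemm}\label{lemPoly}
Let $d\ge1$, and let $\mathcal P$ be a compact set of nonzero polynomials on $\RR^N$ of degree at most $d$. There is $0<\alpha\le1/2$ with the following property. For all $P\in\mathcal P$, $x\in K$ and $0<\rho<r_0$, there is $x'\in K\cap B(x,\rho/2)$ such that
\[
 |P(y)|\ge\alpha\quad\text{whenever}\quad x+\rho y\in B(x',\alpha\rho).
\]
\end{lemm}

Note that $B(x',\alpha\rho)$ is a legal reply of White to $B(x,\rho)$.

\begin{proof}
By a derivative of $P$ we mean a partial derivative of any order, including $P$ itself. Compactness gives $0<a_0\le1$ and $L\ge d$, independent of $P$, with two properties. First, some derivative of $P$ has absolute value at least $a_0$ at $0$. Second, on $B(0,1)$ every derivative of $P$ is $L$-Lipschitz, and its first-order Taylor remainder over a distance $r$ is at most $Lr^2$.

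The set $F=(K-x)/\rho$ contains $0$ and satisfies \eqref{eqDiffuse} for $r\le1$. Suppose that $Q$ is a derivative of $P$ and that $|\partial_iQ(y)|\ge a$, where $y\in F\cap B(0,1/2)$ and $0<a\le1$. Put $r=\gamma a/(2L)\le1/(2d)$, and apply \eqref{eqDiffuse} to the first-order Taylor polynomial of $Q$ at $y$. We obtain $y'\in F\cap B(y,r)$ with
\[
 |Q(y')|\ge\gamma ra-Lr^2=\gamma^2a^2/(4L).
\]
This step removes one differentiation and moves the point by at most $1/(2d)$. Starting from $y=0$ and $a=a_0$, we reach in at most $d$ steps a point $y_*\in F\cap B(0,1/2)$ with $|P(y_*)|\ge a_*$, where $0<a_*\le1$ depends only on $a_0,\gamma,L,d$. Take $\alpha=a_*/(2L)$ and $x'=x+\rho y_*$. Then $|P|\ge a_*/2\ge\alpha$ on $B(y_*,\alpha)$.
\end{proof}

\section{Proof of Theorem~\ref{thmMain}}\label{secProof}

The idea is as follows. White keeps the span $V$ of $\bv_1,\dots,\bv_m$ transverse to the contracted space $\{\bo\}\times\RR^n$. Vectors in $V$ then do not shrink, while lattice vectors outside $V$ start with length at least $\lambda_{m+1}$. Moreover, any vector can be brought close to the contracted space by subtracting a lattice vector of $V$. So $\lambda_1$ can decrease only when it is comparable to $\lambda_{m+1}$, and $\lambda_k$ can increase only when it is comparable to $\lambda_m$. Together with \eqref{eqMink}, this prevents the lattice from degenerating.

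\subsection{White's move}

\begin{lemm}\label{lemMove}
There are $0<\alpha,c<1$, depending only on $m$, $n$ and $\mu$, with the following property. Let $A\in K$ and $0<\rho<r_0$, let $V\subset\RR^k$ be an $m$-dimensional subspace, and let $\bz\in\RR^k\setminus\{\bo\}$. Then White has a reply $W\subset B(A,\rho)$ of radius $\alpha\rho$ such that, whenever $A+\rho D\in W$,
\begin{equation}\label{eqTrans}
 \|\bv^++D\bv^-\|\ge c\|\bv\|\quad\text{for all }\bv\in V\cup\{\bz\}.
\end{equation}
\end{lemm}

\begin{proof}
We may assume $\|\bz\|=1$. Let $X$ be a $k\times m$ matrix whose columns are an orthonormal basis of $V$. Let $X^+$ consist of its first $m$ rows and $X^-$ of its last $n$ rows. With $\|\cdot\|_2$ the Euclidean norm, put
\[
 P(D)=\det(X^++DX^-)\cdot\|\bz^++D\bz^-\|_2^2 .
\]
The second factor is clearly a nonzero polynomial in $D$. So is the first: $\det(EX^++E'X^-)$ equals $1$ at $(E\ \,E')=X^{\mathsf T}$, hence is nonzero at a nearby point with $E$ invertible, and we may take $D=E^{-1}E'$.

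The pairs $(X,\bz)$ form a compact set, and so do the polynomials $P$, which have degree at most $m+2$. Lemma~\ref{lemPoly} gives $\alpha$ and a reply $W$ on which $|P(D)|\ge\alpha$. Since $\|D\|\le1$ there, both factors are uniformly bounded, and hence both are uniformly bounded away from zero. This gives \eqref{eqTrans} for $\bz$. By Cramer's rule it also bounds $(X^++DX^-)^{-1}$, which gives \eqref{eqTrans} for $\bv\in V$, because such a vector equals $X(X^++DX^-)^{-1}(\bv^++D\bv^-)$.
\end{proof}

\subsection{The effect of one move}

Fix $0<\tau\le(c/4k)^k$ and put $R=k/\tau$. Let $\Lambda$ be a unimodular lattice, with $\bv_i$ and $\lambda_i$ as above, and let $V$ be the span of $\bv_1,\dots,\bv_m$. Let $Z$ be a coset of $\Lambda$ in $\RR^k$, possibly $\Lambda$ itself. Let $\bz$ be a shortest nonzero vector of $Z$, and put $\delta=\|\bz\|$.

Suppose that $\|D\|\le1$ and that \eqref{eqTrans} holds. Put $h=g_\tau u_D$, so that $h$ and $h^{-1}$ have operator norm at most $R$. Primes will denote the quantities belonging to $h\Lambda$ and $hZ$.

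\begin{lemm}\label{lemRound}
We have
\begin{align}
 \lambda_1'&\ge\min\bigl(\lambda_1,\ \lambda_{m+1}/R\bigr),\label{eqFirst}\\
 \delta'&\ge\min\bigl(\delta,\ \lambda_1/(2R)\bigr),\label{eqCoset}\\
 \lambda_k'&\le\max\bigl(\lambda_k,\ 2mR\lambda_m\bigr).\label{eqLast}
\end{align}
\end{lemm}

\begin{proof}
For $\bv\in V\cup\{\bz\}$ we have $\|h\bv\|\ge\tau^{-n/k}c\|\bv\|\ge\|\bv\|$, and for any $\bv$ we have $\|h\bv\|\ge\|\bv\|/R$. Vectors of $\Lambda\setminus V$ have norm at least $\lambda_{m+1}$, which proves \eqref{eqFirst}. A nonzero $\bv\in Z$ other than $\bz$ satisfies $\lambda_1\le\|\bv-\bz\|\le2\|\bv\|$, which proves \eqref{eqCoset}.

By \eqref{eqTrans}, the linear map $\bw\mapsto(u_D\bw)^+$ from $V$ to $\RR^m$ is injective, hence onto. So for each $i>m$ there is $\bw_i\in V$ with $(u_D\bw_i)^+=(u_D\bv_i)^+$, and \eqref{eqTrans} gives $\|\bw_i\|\le k\lambda_k/c$. The particle component of $u_D(\bv_i-\bw_i)$ vanishes, so
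\[
 \|h(\bv_i-\bw_i)\|\le\tau^{m/k}(1+k/c)\lambda_k\le\lambda_k/2 .
\]
Round the coordinates of $\bw_i$ in the basis $\bv_1,\dots,\bv_m$ to integers. This gives $\widetilde\bw_i\in\Lambda\cap V$ with $\|\bw_i-\widetilde\bw_i\|\le m\lambda_m$. The $k$ lattice vectors
\[
 \bv_1,\ \dots,\ \bv_m,\ \bv_{m+1}-\widetilde\bw_{m+1},\ \dots,\ \bv_k-\widetilde\bw_k
\]
are linearly independent, and their images under $h$ have norm at most $\lambda_k/2+mR\lambda_m$. This proves \eqref{eqLast}.
\end{proof}

We measure the degeneracy of $\Lambda$ by
\[
 H=\max(\lambda_1^{-m},\lambda_k^{n})\ge1,
\]
which plays the part of the height functions of \cite{EMM}.

\begin{lemm}\label{lemHeight}
We have $H'\le\max(H,R_1^k)$, where $R_1=k!\,(2mR)^k$.
\end{lemm}

\begin{proof}
The two halves of \eqref{eqMink} give
\[
 1/k!\le\lambda_{m+1}^{m+1}\lambda_k^{n-1}\le\lambda_{m+1}^{m+1}H,
 \qquad
 1\ge\lambda_1^{m-1}\lambda_m^{n+1}\ge\lambda_m^{n+1}/H .
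\]
As $m+1\le k$ and $n+1\le k$, it follows that $\lambda_{m+1}^{-m}$ and $\lambda_m^n$ are both at most $k!\,H^{1-1/k}$. By \eqref{eqFirst} and \eqref{eqLast},
\[
 H'\le\max(H,\ R_1H^{1-1/k})\le\max(H,\ R_1^k).\qedhere
\]
\end{proof}

\subsection{The strategy}\label{subsecStrategy}

Take $\alpha$ and $c$ from Lemma~\ref{lemMove}; they do not depend on $\bb$ or $\beta$. Given $\beta$, choose $j$ so large that $\tau=(\alpha\beta)^j\le(c/4k)^k$. White waits until Black's radius is less than $r_0$, and from then on acts in every $j$-th round. In all other rounds White keeps Black's center. Let $B(A_\ell,\rho_\ell)$, $\ell\ge0$, be Black's balls in the rounds where White acts, so that $\rho_\ell=\tau^\ell\rho_0$. Put
\[
 \Lambda_\ell=g_{\rho_\ell}u_{A_\ell}\ZZ^k,\qquad Z_\ell=g_{\rho_\ell}u_{A_\ell}\bigl(\ZZ^k-(\bb,\bo)\bigr).
\]
White replies to $B(A_\ell,\rho_\ell)$ with the ball of Lemma~\ref{lemMove}, taking for $V$ the span of the vectors $\bv_1,\dots,\bv_m$ of $\Lambda_\ell$, and for $\bz$ a shortest nonzero vector of $Z_\ell$.

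The center $A_{\ell+1}=A_\ell+\rho_\ell D$ lies in that ball, so $D$ satisfies \eqref{eqTrans}. By \eqref{eqStep}, $\Lambda_{\ell+1}=h\Lambda_\ell$ and $Z_{\ell+1}=hZ_\ell$ with $h=g_\tau u_D$. Lemma~\ref{lemHeight} and induction give $H(\Lambda_\ell)\le\max(H(\Lambda_0),R_1^k)$ for all $\ell$, so
\[
 \lambda:=\inf_\ell\lambda_1(\Lambda_\ell)>0 .
\]
Then \eqref{eqCoset} and induction give $\delta(Z_\ell)\ge\delta_*:=\min(\delta(Z_0),\lambda/(2R))>0$ for all $\ell$.

Let $A$ be the outcome of the game. For each $\ell$ we can write $A=A_\ell+\rho_\ell D$ with $\|D\|\le1$. By \eqref{eqStep}, $g_{\rho_\ell}u_A(\ZZ^k-(\bb,\bo))=u_DZ_\ell$, and the nonzero vectors of this set have norm at least $\delta_*/k$. Lemma~\ref{lemDani} shows that $A\in\Ba^{\bb}(m,n)$, and Theorem~\ref{thmMain} is proved.\qed

\section{Conclusion}\label{secConclusion}

Einsiedler and Tseng close their paper by conjecturing the following statement, which extends another conjecture from \cite{Kl}. We do not know of an earlier proof. It needs only a small change in the strategy, because at the scale at which $A$ is being decided, the remaining freedom in $\bb$ is negligible.

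\begin{theo}\label{thmPairs}
Let $K\subset M_{m,n}(\RR)\times\RR^m$ be the support of an absolutely decaying measure. Then $K\cap\Ba(m,n)$ is winning on $K$.
\end{theo}

\begin{proof}
Black's centers are now pairs $\langle A_\ell,\bb_\ell\rangle$. Define $\Lambda_\ell$, $V$ and $Z_\ell$ as in Section~\ref{subsecStrategy}, with $\bb_\ell$ in place of $\bb$. Write the points of Black's ball as $\langle A_\ell+\rho_\ell D,\bb_\ell+\rho_\ell\be\rangle$ with $\|D\|,\|\be\|\le1$, and put $s_\ell=\rho_\ell^{m/k}$. If such a point is the next center, then
\[
 \Lambda_{\ell+1}=h\Lambda_\ell,\qquad Z_{\ell+1}=h\bigl(Z_\ell-(s_\ell\be,\bo)\bigr),\qquad h=g_\tau u_D.
\]
This time let $\bz$ be a shortest vector of $Z_\ell$, with zero allowed, and put $\delta_\ell=\|\bz\|$. In the proof of Lemma~\ref{lemMove}, replace the second factor of $P$ by
\[
 \|\bz^++D\bz^--s_\ell\be\|_2^2\big/(\delta_\ell+s_\ell)^2 .
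\]
The resulting polynomials in $(D,\be)$ again lie in a fixed compact set of nonzero polynomials. So, with new constants $\alpha$ and $c$, White can secure both \eqref{eqTrans} on $V$ and $\|\bz^++D\bz^--s_\ell\be\|\ge c(\delta_\ell+s_\ell)$.

As before, $\lambda=\inf_\ell\lambda_1(\Lambda_\ell)>0$, since this used only $V$. The proof of \eqref{eqCoset} now gives
\[
 \delta_{\ell+1}\ge\min\bigl(\delta_\ell+s_\ell,\ (\lambda/2-s_\ell)/R\bigr).
\]
Since $s_\ell$ is positive and tends to $0$, we get $\liminf\delta_\ell>0$. For the outcome $\langle A,\bb\rangle$, the set $g_{\rho_\ell}u_A(\ZZ^k-(\bb,\bo))$ has the form $u_D(Z_\ell-(s_\ell\be,\bo))$, so its vectors have norm at least $(\delta_\ell-s_\ell)/k$. Lemma~\ref{lemDani} applies once finitely many $\ell$ are discarded.
\end{proof}

\subsection{Hyperplane absolute winning}

By \cite[Proposition 11]{BNY}, a Borel subset of $\RR^N$ that meets the support of every nonzero Ahlfors regular absolutely decaying measure is hyperplane absolute winning in the sense of \cite{BFKRW}. Winning sets are nonempty, so Theorems~\ref{thmMain} and~\ref{thmPairs} give this property for the $F_\sigma$ sets $\Ba^{\bb}(m,n)$ and $\Ba(m,n)$. For the first of these we recover \cite[Theorem 1.3 and Corollary 1.4]{BFS}.

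\end{document}
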